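\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\bc{\mathbf c}
\def\bs{\mathbf s}
\def\bt{\mathbf t}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bzero{\mathbf 0}
\def\bxi{{\boldsymbol\xi}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\lam{\lambda}
\def\del{\delta}
\def\eps{\varepsilon}
\def\d{\,\mathrm d}
\def\dist{\mathrm{dist}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Khinchin and Gallagher on fractals]{A short proof of the Khinchin and Gallagher theorems for measures of large Fourier $\ell^1$ dimension}
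\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow and Yu proved analogues of the theorems of Khinchin and Gallagher for measures of large Fourier $\ell^1$ dimension. We give a short, self-contained proof, with the same thresholds and with inhomogeneous shifts. Each correlation is bounded using only its Lebesgue $L^1$ norm and the location of its frequencies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two classical dichotomies}

Let $\lam$ be Lebesgue measure on $\bT^k=\bR^k/\bZ^k$, and let $\|x\|$ be the distance from $x\in\bR$ to $\bZ$. For $\bz\in\bT^k$, put
\[
\|\bz\|=\max_{j\le k}\|z_j\|,\qquad \Pi(\bz)=\|z_1\|\cdots\|z_k\|.
\]
Given $\psi:\bN\to[0,1)$, let $W_k(\psi)$ comprise those $\bx\in\bT^k$ with $\|n\bx\|<\psi(n)$ for infinitely many $n\in\bN$. Define $W_k^\times(\psi)$ in the same way, using the inequality $\Pi(n\bx)<\psi(n)$.

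\begin{thm}[Khinchin \cite{Khi}, Gallagher \cite{Gal}]\label{classical}
Let $\psi:\bN\to[0,1)$ be non-increasing.
\begin{enumerate}[(a)]
\item $\lam(W_k(\psi))$ is $0$ if $\sum_n\psi(n)^k$ converges, and $1$ otherwise.
\item $\lam(W_k^\times(\psi))$ is $0$ if $\sum_n\psi(n)(\log n)^{k-1}$ converges, and $1$ otherwise.
\end{enumerate}
\end{thm}

\subsection{Fractal measures}

Following Chow and Yu \cite{CY}, we call a Borel probability measure $\mu$ \emph{Khinchin} if it can replace $\lam$ in (a), \emph{Gallagher} if it can replace $\lam$ in (b), and \emph{split} if it is a product of $k$ one-dimensional probability measures. Measures on $\bR^k$ are reduced modulo $\bZ^k$; see Remark \ref{faces}. The \emph{Fourier $\ell^1$ dimension} of $\mu$ is
\[
\dim_{\ell^1}(\mu)=\sup\Big\{s\ge0:\sum_{|\bxi|\le Q}|\hat\mu(\bxi)|\ll Q^{k-s}\Big\},
\qquad \hat\mu(\bxi)=\int e(-\bxi\cdot\bx)\d\mu(\bx),
\]
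where $\bxi$ runs over $\bZ^k$. Our purpose is to give a simpler proof of the main theorem of \cite{CY}.

\begin{thm}[{Chow--Yu \cite[Theorem 1.8]{CY}}]\label{main}
A Borel probability measure $\mu$ with
\begin{equation}\label{Main}
\dim_{\ell^1}(\mu)>k-\frac{k-1}{k+1}
\end{equation}
is Khinchin. It is also Gallagher if, in addition,
\begin{equation}\label{Split}
\mu=\mu_1\times\cdots\times\mu_k,\qquad \dim_{\ell^1}(\mu_j)>1-\frac1{k+1}\quad(1\le j\le k).
\end{equation}
\end{thm}

These hypotheses are met by many missing-digit measures in large bases \cite[Appendix A]{CY}. Since $\dim_{\ell^1}(\mu)\le k$, the condition \eqref{Main} forces $k\ge2$.

\subsection{Related work}

Fourier $\ell^1$ dimension entered the subject through the work of Yu \cite{Yu} and of Chow, Varj\'u and Yu \cite{CVY}. Using homogeneous dynamics, Khalil and Luethi \cite{KL} proved the Khinchin property for certain self-similar measures of large dimension. B\'enard, He and Zhang then proved it for irreducible self-similar measures, on the line \cite{BHZ1} and in all dimensions \cite{BHZ2}; see \cite{AG} for a weighted analogue. These results rely on self-similarity, which Theorem \ref{main} does not assume. We know of no earlier proof of Theorem \ref{main} other than the original.

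\subsection{Inhomogeneous statements}

As in \cite{CY}, we prove more. Fix any sequence $\by=(\by_n)_{n=1}^\infty$ in $\bT^k$, and define $W_k(\psi,\by)$ and $W_k^\times(\psi,\by)$ as before, with $n\bx-\by_n$ in place of $n\bx$. In the next two theorems, $\mu$ is a Borel probability measure on $\bT^k$ and $\psi:\bN\to[0,1)$ is non-increasing.

\begin{thm}[Convergence theory]\label{conv}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that
\begin{equation}\label{Weak}
\dim_{\ell^1}(\mu)>k-\frac k{k+1}.
\end{equation}
If $\sum_n\psi(n)^k<\infty$, then $\mu(W_k(\psi,\by))=0$.
\item Suppose \eqref{Split}. If $\sum_n\psi(n)(\log n)^{k-1}<\infty$, then $\mu(W_k^\times(\psi,\by))=0$.
\end{enumerate}
\end{thm}

\begin{thm}[Divergence theory]\label{div}
Suppose \eqref{Main}.
\begin{enumerate}[(a)]
\item If $\sum_n\psi(n)^k=\infty$, then $\mu(W_k(\psi,\by))=1$.
\item If $\sum_n\psi(n)(\log n)^{k-1}=\infty$, then $\mu(W_k^\times(\psi,\by))=1$.
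\end{enumerate}
\end{thm}

As \eqref{Main} implies \eqref{Weak}, Theorem \ref{main} is the case in which every $\by_n$ is $\bzero$. Constant sequences give \cite[Theorems 1.12 and 1.13]{CY}.

\subsection{Methods}

The difficulty lies in the divergence theory. There, Chow and Yu decompose the targets into boxes, and compare two moments of a smooth counting function with their Lebesgue counterparts. To compare the variances they count the solutions of a system $m\bs+n\bt=\bxi$ in $2k+2$ unknowns, in cases according to the rank of $(\bs,\bt)$. The Lebesgue second moment and a functional Borel--Cantelli lemma are imported from their earlier paper \cite{CYh}.

We make no comparison of moments, and we do not count the solutions of that system. If $P$ is a trigonometric polynomial whose frequencies lie in a finite set $\cS$, then
\begin{equation}\label{basic}
\Big|\int P\d\mu\Big|=\Big|\sum_{\bxi\in\cS}\hat P(\bxi)\hat\mu(-\bxi)\Big|
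\le\int|P|\d\lam\cdot\sum_{\bxi\in\cS}|\hat\mu(\bxi)|.
\end{equation}
We apply this to the product of the centred test functions attached to two denominators $m\le n$. The first factor is then a classical overlap integral, which already accounts for all the multiplicities in the system. For the second factor we need only know which frequencies can occur, and a single coordinate tells us enough. This bounds the variance in one step, zero frequency included, and Chebyshev's inequality gives full measure. No first moment estimate for $\mu$ is needed here. The shape of the target plays no role either, so the two parts of Theorem \ref{div} are proved together.

Several ingredients are borrowed. From \cite{CY,CYh} we take the centring of the variance at the Lebesgue mean, the use of the divisor bound on frequencies, and the restriction to the nearly cubical part of the hyperbolic region. Our convergence argument is essentially that of \cite{Yu,CVY,CY}, with a kernel that has no Fourier tails. The overlap estimate and its associated gcd sum are standard; see \cite[Chapter 3]{Har} and \cite[\S2]{AHR}. For Lebesgue measure, truncated hyperbolic targets are also used in \cite{HR,TZ}.

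\subsection*{Organisation}

The smoothing is set up in \S\ref{prep}. We estimate an expectation in \S\ref{expectation} and a variance in \S\ref{variance}. These yield Theorems \ref{conv} and \ref{div} respectively, as we show in \S\ref{finish}.

\subsection*{Notation}

We put $e(x)=e^{2\pi ix}$ and $\mu(f)=\int f\d\mu$, and we use $|\cdot|$ for the supremum norm on $\bR^k$. Distances in $\bT^k$ are measured by $\|\cdot\|$. Implied constants may depend on $k$, $\mu$, and the fixed exponents and kernel chosen below. The letters $M,N,X$ always denote elements of $\{2,4,8,\ldots\}$, and
\[
D_N=\bZ\cap(N/2,N].
\]

\section{Preparation}\label{prep}

\subsection{Two standard facts}

The \emph{divisor bound} states that, for each $\eps>0$, a non-zero integer $h$ has $O_\eps(|h|^\eps)$ divisors \cite[Theorem 315]{HW}. By \emph{Cauchy condensation}, if $\phi\ge0$ is non-increasing and $r\ge0$, then the series
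\[
\sum_n\phi(n)(\log n)^r,\qquad\sum_NN\phi(N)(\log N)^r,\qquad\sum_NN\phi(N/2)(\log N)^r
\]
converge or diverge together.

\subsection{Smoothing}

Fix a Schwartz function $K\ge0$ on $\bR^k$ with $\int K=1$ and $K(\bzero)>0$, whose Fourier transform is supported in $[-1,1]^k$. One can take a multiple of $|\hat\varphi|^2$, where $\varphi\ge0$ is a non-zero smooth function supported in $[-1/2,1/2]^k$.

For a Borel set $\cE\subseteq\bT^k$ and real numbers $T_1,\ldots,T_k\ge1$, the \emph{smoothing} of $\cE$ is
\begin{equation}\label{smooth}
g(\bz)=\int_{\bR^k}1_\cE\Big(z_1-\frac{v_1}{T_1},\ldots,z_k-\frac{v_k}{T_k}\Big)K(\bv)\d\bv.
\end{equation}
This is an average of translates of $1_\cE$, so $0\le g\le1$ and $\lam(g)=\lam(\cE)$. It is continuous, and $\hat g(\bt)=\widehat{1_\cE}(\bt)\hat K(t_1/T_1,\ldots,t_k/T_k)$. Hence $g$ is a trigonometric polynomial whose frequencies satisfy $|t_j|\le T_j$ for all $j$. For $n\in\bN$, the function $\bx\mapsto g(n\bx-\by_n)$ has the same Lebesgue integral as $g$, and its frequencies are those of $g$ multiplied by $n$.

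\begin{rem}\label{faces}
In \cite{CY}, the measure lives on $[0,1]^k$ and the approximation sets lie in $[0,1)^k$. This agrees with our convention, since the faces of the cube are null whenever $\dim_{\ell^1}(\mu)>k-1$. Indeed, applying \eqref{basic} to $|H^{-1}\sum_{h=1}^He(hx_j)|^2$ gives
\[
\mu\{x_j\in\bZ\}\le H^{-1}\sum_{|\bxi|\le H}|\hat\mu(\bxi)|\to0\qquad(H\to\infty).
\]
\end{rem}

\section{The expectation}\label{expectation}

\begin{lem}\label{first}
Assume \eqref{Weak} or \eqref{Split}. There exists $\eps\in(0,1)$ with the following property. Let $T_1,\ldots,T_k\ge1$ have product $V\le N^{1+\eps}$, and suppose that the $T_j$ are all equal or that \eqref{Split} holds. Then
\[
\sum_{n\le N}\mu\{\bx:\|nx_j-y_{n,j}\|\le2/T_j\text{ for all }j\}\ll N/V.
\]
\end{lem}

\begin{proof}
For some constant $\alpha\in(0,1/(k+1))$, we have
\begin{equation}\label{box}
\sum_{|\xi_j|\le NT_j\ \forall j}|\hat\mu(\bxi)|\ll(N^kV)^\alpha.
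\end{equation}
Under \eqref{Split} this holds because the sum factorises, and for equal $T_j$ it follows from \eqref{Weak}. Choose $\eps$ so that $\eps+(k+1+\eps)\alpha\le1$.

Let $g$ be the smoothing of $\{\bz:\|z_j\|\le3/T_j\ \forall j\}$. Then $\lam(g)\ll1/V$, and $g(\bz)\ge\int_{|\bv|\le1}K\gg1$ whenever $\|z_j\|\le2/T_j$ for all $j$. By \eqref{basic}, the sum in the lemma is
\[
\ll\frac1V\sum_{n\le N}\ \sum_{|t_j|\le T_j\ \forall j}|\hat\mu(n\bt)|.
\]
The terms with $\bt=\bzero$ contribute $N/V$. A non-zero vector $\bxi=n\bt$ has $|\bxi|\le N^3$, so it arises for $O(N^\eps)$ values of $n$, by the divisor bound. By \eqref{box}, these terms contribute $O(N^\eps(N^kV)^\alpha/V)=O(N/V)$.
\end{proof}

\section{The variance}\label{variance}

Assume \eqref{Main} throughout this section, so that $k\ge2$. Fix $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma<\frac{k-1}{k+1},\qquad\sum_{|\bxi|\le Q}|\hat\mu(\bxi)|\ll Q^\sigma\quad(Q\ge1).
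\end{equation}
Then $1/k+(1+1/k)\sigma<1$, so we may fix $\tau>0$ such that
\begin{equation}\label{tau}
\frac1k+(k+4)\tau+\Big(1+\frac1k+3\tau\Big)\sigma\le1.
\end{equation}
In particular, $k\tau<1$ and $1/k+3\tau<1$. We will show that targets of arbitrary shape are hit, up to a small error.

\begin{prop}\label{targets}
Let $\cE_N\subseteq[0,N^{-1/k+\tau}]^k$ be Borel sets, possibly empty, whose measures $p_N=\lam(\cE_N)$ satisfy $\sum_NNp_N=\infty$. Then, for $\mu$-almost every $\bx$, there are infinitely many pairs $(N,n)$ with $n\in D_N$ and
\begin{equation}\label{hit}
\dist(n\bx-\by_n,\cE_N)<N^{-1/k-2\tau}.
\end{equation}
\end{prop}

Let $g_N$ be the smoothing of $\cE_N$ with every $T_j$ equal to $N^{1/k+3\tau}$, and put
\[
f_n(\bx)=g_N(n\bx-\by_n),\qquad u_n=f_n-p_N\qquad(n\in D_N).
\]
In the next three lemmas, $(m,n)$ ranges over the pairs with $2\le m\le n$ and $n\in D_N$. We write
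\[
d=\gcd(m,n),\qquad b=n/d.
\]

\subsection{The size of a correlation}

\begin{lem}\label{size}
We have $\lam(|u_mu_n|)\ll p_N(m^{-1+k\tau}+b^{-k})$.
\end{lem}

\begin{proof}
Let $m\in D_M$ and $\rho=m^{-1/k+\tau}$, so that $\cE_M\subseteq[0,\rho]^k$. The group $G=b^{-1}\bZ^k/\bZ^k$ has order $b^k$, and each of its cosets meets $\cE_M$ in at most $(b\rho+1)^k$ points. The mean of $1_{\cE_M}$ over any coset is therefore at most $(\rho+1/b)^k$. The same holds for $g_M$, which is an average of translates of $1_{\cE_M}$.

As $\bc$ runs over $(\bZ/n\bZ)^k$, the point $m\bc/n$ covers $G$ uniformly, whilst $f_n(\bx+\bc/n)=f_n(\bx)$. Hence
\[
\lam(f_mf_n)=\int f_n(\bx)\,\frac1{n^k}\sum_\bc f_m\Big(\bx+\frac\bc n\Big)\d\lam(\bx)\le p_N(\rho+1/b)^k.
\]
Finally, $|u_mu_n|\le(f_m+p_M)(f_n+p_N)$, so $\lam(|u_mu_n|)\le\lam(f_mf_n)+3p_Mp_N$, and $p_M\le\rho^k$.
\end{proof}

\subsection{The frequencies of a correlation}

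Put $T=N^{1/k+3\tau}\le N$. As $u_n$ has no constant term, the frequencies of $u_mu_n$ lie in the set
\[
\cS(m,n)=\{m\bs+n\bt:\ \bs,\bt\in\bZ^k,\ |\bs|\le T,\ 0<|\bt|\le T\}.
\]
Every $\bxi\in\cS(m,n)$ satisfies $|\bxi|\le2NT$ and $d\mid\bxi$.

\begin{lem}\label{freq}
Given $m$ and $\bxi\in\bZ^k$, possibly zero, there are $O(N^{1/k+4\tau})$ values of $n$ for which $\bxi\in\cS(m,n)$.
\end{lem}

\begin{proof}
If $\bxi=m\bs+n\bt$ as above, then $t_j\ne0$ for some $j$. Thus $n$ divides the non-zero integer $\xi_j-ms_j=nt_j$, whose absolute value is at most $N^2$. There are $O(T)$ choices of $(j,s_j)$, and each leaves $O(N^\tau)$ choices of $n$, by the divisor bound.
\end{proof}

\subsection{Conclusion}

\begin{lem}\label{second}
We have $\displaystyle\sum_{n\in D_N}\ \sum_{2\le m\le n}|\mu(u_mu_n)|\ll Np_N$.
\end{lem}

\begin{proof}
By \eqref{basic} and Lemma \ref{size}, the left hand side is
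\begin{equation}\label{AB}
\ll p_N\sum_{|\bxi|\le2NT}|\hat\mu(\bxi)|\,(A(\bxi)+B(\bxi)),
\end{equation}
where $A(\bxi)$ and $B(\bxi)$ are the sums of $m^{-1+k\tau}$ and $b^{-k}$, respectively, over the pairs $(m,n)$ with $\bxi\in\cS(m,n)$. Lemma \ref{freq} gives
\[
A(\bxi)\ll N^{1/k+4\tau}\sum_{m\le N}m^{-1+k\tau}\ll N^{1/k+(k+4)\tau}.
\]
The values of $d$ and $b$ determine $n=db$, and leave at most $b$ choices of $m$. Hence
\[
B(\bxi)\le\sum_{b\le N}b^{1-k}\,\#\{d\le N/b:\ d\mid\bxi\}.
\]
As $k\ge2$, we get $B(\bzero)\ll N$. For $0<|\bxi|\le2NT$, the divisor bound gives $B(\bxi)\ll N^\tau\log N\ll N^{2\tau}$. By \eqref{sigma} and \eqref{tau}, the quantity \eqref{AB} is therefore
\[
\ll p_N\big(N+N^{1/k+(k+4)\tau}(NT)^\sigma\big)\ll Np_N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{targets}]
Put $Z=\sum_{n\ge2}f_n$ and $\Lambda_X=\frac12\sum_{N\le X}Np_N$. Summing Lemma \ref{second} over $N\le X$ gives
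\[
\int\Big(\sum_{2\le n\le X}f_n-\Lambda_X\Big)^2\d\mu=\sum_{2\le m,n\le X}\mu(u_mu_n)\ll\Lambda_X.
\]
Since $f_n\ge0$, Chebyshev's inequality yields $\mu\{Z\le\Lambda_X/2\}\ll1/\Lambda_X$. As $\Lambda_X\to\infty$, we conclude that $Z=\infty$ holds $\mu$-almost everywhere.

If $n\in D_N$ and \eqref{hit} fails, then the integrand in \eqref{smooth} defining $f_n(\bx)$ vanishes for $|\bv|<N^\tau$. As $K$ is Schwartz,
\[
f_n(\bx)\le\int_{|\bv|\ge N^\tau}K(\bv)\d\bv\ll n^{-2}.
\]
Thus $Z(\bx)=\infty$ forces \eqref{hit} to hold infinitely often.
\end{proof}

\section{Completing the proofs}\label{finish}

\subsection{Proof of Theorem \ref{conv}}

Let $\eps$ be as in Lemma \ref{first}.

For (a), put $\del_N=\max\{\psi(N/2),N^{-(1+\eps)/k}\}$. Lemma \ref{first}, with every $T_j$ equal to $1/\del_N$, gives
\[
\sum_{n\in D_N}\mu\{\bx:\|n\bx-\by_n\|<\psi(n)\}\ll N\del_N^k.
\]
This is summable over $N$ by Cauchy condensation, so the first Borel--Cantelli lemma applies.

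For (b), put $\del_N=\max\{\psi(N/2),N^{-1-\eps}\}$, and let $V\ge1$ be the largest power of two not exceeding $1/\del_N$. We claim that if $\Pi(\bz)<\del_N$, then there are powers of two $T_1,\ldots,T_k\ge1$ with product $V$ such that $\|z_j\|\le2/T_j$ for all $j$. To see this, first let $T_j$ be the largest power of two with $T_j\le V$ and $T_j\|z_j\|\le2$. Either some $T_j$ equals $V$, or $T_j\|z_j\|>1$ for all $j$. In both cases $T_1\cdots T_k\ge V$, and we may decrease the $T_j$ until equality holds.

There are $O((\log N)^{k-1})$ such tuples $(T_1,\ldots,T_k)$. Applying Lemma \ref{first} to each gives
\[
\sum_{n\in D_N}\mu\{\bx:\Pi(n\bx-\by_n)<\psi(n)\}\ll N\del_N(\log N)^{k-1},
\]
and we conclude as in (a). \qed

\subsection{Proof of Theorem \ref{div}}

Let $\tau$ be as in \eqref{tau}. In case (a), put
\[
r=0,\qquad\omega_N=\tfrac12\min\{\psi(N),N^{-1/k}\},\qquad\cF_N=[N^{-\tau},1]^k.
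\]
In case (b), put $r=k-1$ and
\[
\omega_N=\tfrac12\min\{\psi(N)^{1/k},N^{-1/k}\},\qquad
\cF_N=\{\bw\in[N^{-\tau},N^\tau]^k:w_1\cdots w_k\le1\}.
\]
For large $N$, the volume of $\cF_N$ is $\gg(\log N)^r$. This is clear in (a). In (b), the set $\cF_N$ contains all $\bw$ with $w_1,\ldots,w_{k-1}\in[N^{-\tau/k},1]$ and $1/2\le w_1\cdots w_k\le1$, and these have volume $\frac12(\frac\tau k\log N)^{k-1}$.

In both cases
\begin{equation}\label{diverges}
\sum_NN\omega_N^k(\log N)^r=\infty.
\end{equation}
Indeed, if $\omega_N=\frac12N^{-1/k}$ infinitely often then the terms do not tend to zero, and otherwise Cauchy condensation applies. Those $N$ with $\omega_N<N^{-1/k-\tau}$ contribute a finite amount to \eqref{diverges}, and for them we take $\cE_N$ to be empty. For all other $N$, we take
\[
\cE_N=\omega_N\cF_N\subseteq[N^{-1/k-2\tau},N^{-1/k+\tau}]^k.
\]
Then $\sum_NN\lam(\cE_N)=\infty$, so Proposition \ref{targets} applies.

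Suppose that $n\in D_N$ satisfies \eqref{hit}, and put $\bz=n\bx-\by_n$. For some $\bw\in\cE_N$, we have
\[
\|z_j\|<w_j+N^{-1/k-2\tau}\le2w_j\qquad(1\le j\le k).
\]
In case (a), this gives $\|\bz\|<2\omega_N\le\psi(N)\le\psi(n)$. In case (b), it gives $\Pi(\bz)<(2\omega_N)^k\le\psi(N)\le\psi(n)$. This proves Theorem \ref{div}, and with it Theorem \ref{main}. \qed

\begin{rem}
For $k\in\{2,3\}$, the hypothesis \eqref{Split} can be deleted from Theorem \ref{main}. It was used only to obtain \eqref{box}. For these $k$ we have $\sigma<1/2$ in \eqref{sigma}, so for any $T_1,\ldots,T_k$ the left hand side of \eqref{box} is $O((NV)^\sigma)$. The proof of Lemma \ref{first} then goes through on choosing $\eps$ with $\eps+(2+\eps)\sigma\le1$.
\end{rem}

\end{document}
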